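# Many flows on one non-fibered face: a short proof of Parlak's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parlak proved that a non-fibered face of the Thurston norm ball can be dynamically represented by two topologically inequivalent flows. Her proof uses veering triangulations and computer calculations. We give a short proof by hand, for closed and for cusped hyperbolic 3-manifolds, using only classical results on fibrations and Dehn filling. The same proof gives arbitrarily many inequivalent flows on one face.

## 1. Introduction

Call a compact oriented 3-manifold $N$ *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. We identify $H_2(N,\partial N;\mathbb R)$ with $H^1(N;\mathbb R)$. As in [P], the flows we consider are topological pseudo-Anosov flows if $N$ is closed, and blow-ups of such flows along closed orbits if $N$ has boundary. For such a flow put
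$$\mathcal C(\Psi)=\{u\in H^1(N;\mathbb R): u(\gamma)\ge 0\text{ for every closed orbit }\gamma\text{ of }\Psi\}.$$
The flow *dynamically represents* a face of the Thurston norm ball if $\mathcal C(\Psi)$ is the closed cone on that face. Two flows are *topologically equivalent* if a homeomorphism takes the oriented orbits of one to those of the other.

**Known results.** Fried [F1] associated to each fibered face a suspension flow that represents it. This flow is unique up to isotopy and reparametrization. Mosher [M] found flows representing non-fibered faces. Parlak [P, Theorem 5.2] proved:

> A non-fibered face of the Thurston norm ball can be dynamically represented by two topologically inequivalent flows.

She gives a closed example with $b_1=1$ and cusped examples with $b_1=1$ and $b_1=2$. Her proof, the only one I know, takes pairs of triangulations from the veering census and verifies their properties by computer. It then passes to flows and faces through theorems of Agol–Tsang, Landry, and Landry–Minsky–Taylor. She asks whether a face can be represented by more than two flows [P, §7.5 of the first arXiv version].

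**What is new.** We give a direct proof of the following stronger statement.

**Theorem 1.** *For every $g\ge2$ there are a closed hyperbolic 3-manifold and a one-cusped hyperbolic 3-manifold, each with $H_1=\mathbb Z$, in which a top-dimensional non-fibered face is dynamically represented by $4^{g-1}$ flows. No two of these flows are topologically equivalent, even after reversing time.*

The case $g=2$ already gives Parlak's theorem in both the closed and the cusped setting. The general case answers her question. In the closed case, "arbitrarily many" cannot be improved to "infinitely many", by a recent preprint of Gabai and Li [GL]. Section 5, which is not needed for Theorem 1, gives cusped examples with every $b_1\ge2$.

The proof uses no triangulations, no computer, and no general theorem about flows representing non-fibered faces. Parlak also develops a theory of veering mutations and uses it to relate her particular cusped examples. We neither use nor reprove that theory. Unlike hers, our examples depend on filling coefficients that are only specified to be sufficiently large.

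**The idea.** Remove $2g$ horizontal curves from $S\times S^1$, where $S$ has genus $g$. Tilt the product fibration slightly so that it crosses each curve in a prescribed direction. This gives $2^{2g}$ fibered cones, all containing the horizontal class in their closures. Dehn filling kills every other cohomology class, but the suspension flows survive. They are distinguished by the directions in which they run along the cores of the filling.

The link is modelled on the Borromean rings, viewed as three axes in the 3-torus as in McMullen–Taubes [MT]. Baldwin, Sivek and Zung [BSZ] earlier used Fried surgery on a fibered link, together with prong counts, to produce many flows on one manifold. Their manifolds are rational homology spheres, so there are no faces to represent.

## 2. Classical results used

**(A) Hyperbolization and Dehn filling** (Thurston [T2], [T3, §5.8]). Let $X$ be compact, oriented and irreducible, with nonempty boundary consisting of tori. If every embedded incompressible torus is boundary parallel, then $X$ is hyperbolic or Seifert fibered. If $X$ is hyperbolic, then so is every Dehn filling of some or all of its boundary tori that avoids a fixed finite set of slopes on each torus.

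**(B) Fibered cones** (Thurston [T1, §3], Fried [F1]; see [L, §1 and Appendix A] for manifolds with boundary). Let $X$ be hyperbolic. Consider the closed 1-forms that vanish nowhere on $X$ and whose restrictions to $\partial X$ vanish nowhere. Their classes form the union of the open cones on certain top-dimensional faces, the *fibered faces*. Each fibered face has a flow $\varphi$ on $X$, the suspension of a pseudo-Anosov monodromy, such that $\mathcal C(\varphi)$ is the closed cone on the face. Classes in the open cone are positive on all closed orbits, including those in $\partial X$.

**(C) Fried surgery** ([F2]; see also [BSZ, §2.3]). Let $\varphi$ be as in (B). On each boundary torus $T$, the stable prongs of the monodromy sweep out a nonempty family of parallel closed orbits. Let $D_T\in H_1(T)$ be their sum, oriented by the flow. Fill some or all of the tori along slopes $s_T$ with $|D_T\cdot s_T|\ge2$. Collapsing these tori along the slopes turns $\varphi$ into a pseudo-Anosov flow on the filled manifold, blown up if some boundary remains. Away from the collapsed tori the flow is unchanged. The core of each filling solid torus is a closed orbit with $|D_T\cdot s_T|$ prongs, and in that solid torus $D_T$ is homologous to a positive multiple of this orbit.

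We also use the standard fact that the number of prongs of a closed orbit is invariant under topological equivalence and under time reversal.

## 3. A link in $S\times S^1$

Let $S$ be a compact oriented surface of genus $g\ge2$ with zero or one boundary components. These two choices give the closed and the cusped examples, respectively.

Let $c_1,\dots,c_{2g}$ be the standard chain of oriented simple closed curves on $S$. Consecutive curves cross once, and all other pairs are disjoint. The curves form a basis of $H_1(S)$. They also fill $S$: an essential simple closed curve that can be isotoped off each $c_i$ is parallel to $\partial S$.

Let $Y=S\times\mathbb R/\mathbb Z$, with circle coordinate $t$, and put
$$L_i=c_i\times\{0\}\quad(i\text{ even}),\qquad L_i=c_i\times\{\tfrac12\}\quad(i\text{ odd}).$$
Choose thin disjoint tubes $c_i\times D^2$ about the $L_i$, with $t$ constant on each circle $c_i\times\{\mathrm{pt}\}$. Let $X$ be the complement of their interiors, and let $T_i$ be the boundary of the $i$-th tube. On $T_i$ let $\lambda_i$ be the longitude $c_i\times\{\mathrm{pt}\}$, and let $\mu_i$ be the meridian with $\mu_i\cdot\lambda_i=1$ in $\partial X$.

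For positive **even** integers $p_1,\dots,p_{2g}$, let $N$ be obtained from $X$ by filling each $T_i$ along
$$s_i=\lambda_i-p_i\mu_i .$$
Let $K_i$ be the core of the $i$-th filling solid torus. We orient it so that, in that solid torus,
$$\mu_i=K_i,\qquad \lambda_i=p_iK_i. \tag{1}$$

**Lemma 2.** *$X$ is hyperbolic.*

*Proof.* Cut $X$ along $R=X\cap(S\times\{0,\frac12\})$. This leaves two pieces, each homeomorphic to $S\times I$. In each piece, $R$ is the complement in $S\times\partial I$ of annuli about the even curves at one end and about the odd curves at the other. So $R$ is incompressible, and $X$ is irreducible.

Let $T\subset X$ be an incompressible torus. After an isotopy, it meets $R$ transversely in circles that are essential in both $T$ and $R$. There is at least one circle, since $\pi_1S$ contains no $\mathbb Z^2$. The circles cut $T$ into annuli, so their projections to $S$ are all isotopic to one essential simple closed curve $\gamma$.

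In the boundary of each piece, all the circles lie in a single annulus with core $\gamma$, chosen as follows.

- If $\gamma$ is parallel to $\partial S$, take $\partial S\times I$ together with collars of $\partial S$ in $R$.
- Otherwise all the circles lie at the same level, because the chain fills. Take an annulus at that level which contains them and has boundary in $R$. It contains at most one $c_i$, since no two of these curves are isotopic.

Make the same choice in both pieces, and call the resulting annuli $B$ and $B'$. Then $B\cup B'$ is either an annulus in $R$, or deformation retracts onto a boundary torus of $X$.

An element of $\pi_1S$ that conjugates $\gamma$ to $\gamma^{\pm1}$ lies in $\langle\gamma\rangle$. As the pieces are aspherical, it follows that each annulus of $T$ is homotopic rel boundary into $B$ or $B'$. So $T$ is homotopic into $B\cup B'$, which cannot be an annulus because $\pi_1T$ injects. Thus $T$ is homotopic into $\partial X$, and hence boundary parallel [W].

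Finally, $X$ has at least four boundary tori. A Seifert fibered manifold with at least four boundary tori contains an incompressible torus that is not boundary parallel. So $X$ is hyperbolic by (A). ∎

**Lemma 3.** *Each $\mu_i$ vanishes in $H_1(X)$. We have $H_1(N)=\mathbb Z$, and $[dt]$ extends to a generator of $H^1(N;\mathbb Z)$. If $N$ is hyperbolic, it does not fiber over the circle.*

*Proof.* Let $\widetilde X\subset S\times\mathbb R$ be the infinite cyclic cover of $X$ given by $t$. Write $\mu_i^y,\lambda_i^y$ for the lifts of $\mu_i,\lambda_i$ around the lift of $L_i$ at height $y$. These classes generate $H_1(\widetilde X)$.

The vertical annulus between two consecutive lifts of $L_i$ is pierced at its middle height $y$, once by a lift of $L_{i-1}$ and once by a lift of $L_{i+1}$. It meets no other lift. With the convention $\mu_0^y=\mu_{2g+1}^y=0$, we get
$$\lambda_i^{y+1/2}-\lambda_i^{y-1/2}=\pm\mu_{i-1}^y\pm\mu_{i+1}^y . \tag{2}$$
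Any homomorphism that kills all the left sides of (2) therefore kills all the meridians. For even indices, induct upwards from $\mu_0^y$. For odd indices, induct downwards from $\mu_{2g+1}^y$.

Apply this first to $H_1(\widetilde X)\to H_1(X)$. It gives $\mu_i=0$, so $H_1(X)=H_1(Y)=H_1(S)\oplus\mathbb Z$ and $s_i=c_i$ in this group. Filling kills exactly the summand $H_1(S)$. This proves the first two assertions.

Apply it next to the surjection $H_1(\widetilde X)\to H_1(\widetilde N;\mathbb Z/2)$, where $\widetilde N$ is the infinite cyclic cover of $N$. In the target, $\lambda_i^y=p_i\mu_i^y=0$ because $p_i$ is even. So the meridians vanish too, and $H_1(\widetilde N;\mathbb Z/2)=0$.

If $N$ fibered with connected fiber $F$, then $\widetilde N$ would be $F\times\mathbb R$. Hence $F$ would be a sphere or a disk, which is impossible if $N$ is hyperbolic. ∎

**Lemma 4.** *For each $\varepsilon\in\{\pm1\}^{2g}$ there is a fibered face of $X$ whose flow $\varphi_\varepsilon$ has the following properties.*

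1. *The class $[dt]$ is nonnegative on every closed orbit and positive on at least one.*
2. *If $D_{T_i}=a_i^\varepsilon\mu_i+b_i^\varepsilon\lambda_i$, then $\varepsilon_ib_i^\varepsilon>0$.*

*Proof.* Choose a closed 1-form on $S$ with period $\varepsilon_i$ on each $c_i$, and pull it back to $Y$. After adding an exact form, we get a closed form $\omega_\varepsilon$ equal to $\varepsilon_i\,d\theta_i$ on the $i$-th tube, where $\theta_i\in\mathbb R/\mathbb Z$ parametrizes $c_i$. Put
$$\alpha_\delta=dt+\delta\,\omega_\varepsilon .$$
For all $\delta$ in some interval $(0,\delta_0)$ we have $\alpha_\delta(\partial_t)>0$ on $Y$. So $\alpha_\delta$ vanishes nowhere on $X$, and neither does its restriction to $\partial S\times\mathbb R/\mathbb Z$. On $T_i$ we have $\alpha_\delta(\partial_{\theta_i})=\delta\varepsilon_i\neq0$.

By (B), the connected set $\{[\alpha_\delta]:0<\delta<\delta_0\}$ lies in a single open fibered cone. Let $\varphi_\varepsilon$ be its flow. Letting $\delta\to0$ gives $[dt]\in\mathcal C(\varphi_\varepsilon)$. The cone on a face of a norm ball contains no line, so $-[dt]\notin\mathcal C(\varphi_\varepsilon)$. This proves the first property.

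Since $D_{T_i}$ is a nonempty sum of closed orbits, $0<\alpha_\delta(D_{T_i})=\delta\varepsilon_ib_i^\varepsilon$. This proves the second. ∎

## 4. Proof of Theorem 1

**Choice of the filling.** Let $n_0\ge2$ bound the number of prongs of every interior orbit of each of the finitely many flows $\varphi_\varepsilon$. Put
$$n_i^\varepsilon=\varepsilon_i\,(a_i^\varepsilon+p_ib_i^\varepsilon).$$
By Lemma 4, $n_i^\varepsilon\to+\infty$ as $p_i\to\infty$. Choose the even integers $p_1,\dots,p_{2g}$ in turn, so large that $N$ is hyperbolic (by Lemma 2 and (A)) and
$$n_0<n_1^\varepsilon<n_2^\varepsilon<\dots<n_{2g}^\varepsilon\qquad\text{for every }\varepsilon. \tag{3}$$
The manifold $N$ is closed if $S$ is closed, and has one cusp otherwise.

We have $|D_{T_i}\cdot s_i|=n_i^\varepsilon$, and by (1) we have $D_{T_i}=n_i^\varepsilon\,\varepsilon_iK_i$ in the filling solid torus. So (C) turns $\varphi_\varepsilon$ into a flow $\Psi_\varepsilon$ on $N$, for which $\varepsilon_iK_i$ is an oriented closed orbit with $n_i^\varepsilon$ prongs.

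**The flows represent the same non-fibered face.** The class $[dt]$ vanishes on the tori $T_i$ and on the cores $K_i$. The other closed orbits of $\Psi_\varepsilon$ are the closed orbits of $\varphi_\varepsilon$ not lying on any $T_i$. By Lemma 4, $[dt]$ is nonnegative on all of these and positive on at least one. Since $H^1(N;\mathbb R)=\mathbb R[dt]$,
$$\mathcal C(\Psi_\varepsilon)=\mathbb R_{\ge0}\,[dt]\qquad\text{for every }\varepsilon .$$
The Thurston norm ball of $N$ is a compact interval, and this ray is the cone on one of its two top-dimensional faces. That face is non-fibered by Lemma 3.

**The flows are inequivalent.** Suppose that a homeomorphism $h$ of $N$ takes $\Psi_\varepsilon$ to $\Psi_{\varepsilon'}$ or to its time reverse. By (3), the $2g$ interior orbits with the most prongs are $K_1,\dots,K_{2g}$, in this order, for both flows. So $h$ preserves each $K_i$. As oriented knots,
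$$h(K_i)=\pm\,\varepsilon_i\varepsilon_i'\,K_i,$$
where the sign is independent of $i$ and records whether $h$ reverses time.

Thus $h$ restricts to a homeomorphism of $N_0=N\setminus\bigcup K_i$, which deformation retracts onto $X$. The oriented meridian of a knot is determined by the orientations of the knot and of $N$. The meridian of $K_i$ is $s_i$, which equals $c_i$ in $H_1(N_0)=H_1(X)$ by Lemma 3. Therefore
$$h_*c_i=\sigma_ic_i,\qquad \sigma_i=\pm\,\varepsilon_i\varepsilon_i',$$
again with a sign independent of $i$.

Let $f$ be the composite
$$S=S\times\{\tfrac14\}\hookrightarrow N_0\xrightarrow{\ h\ }N_0\longrightarrow X\longrightarrow S,$$
where the last two maps are the retraction and the projection. It maps $\partial S$ into $\partial S$. Collapsing $\partial S$ to a point if it is nonempty, we regard $f$ as a self-map of a closed oriented surface, with $f_*c_i=\sigma_ic_i$.

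Since $f_*$ is an automorphism of $H_1$, Poincaré duality shows that it multiplies the intersection form by $\deg f=\pm1$. As $c_i\cdot c_{i+1}\neq0$, we conclude that
$$\varepsilon_i\varepsilon_{i+1}\,\varepsilon_i'\varepsilon_{i+1}'=\sigma_i\sigma_{i+1}=\deg f\qquad(1\le i<2g). \tag{4}$$

Now consider only the $4^{g-1}$ sign vectors that begin with $(+1,+1)$. If $\varepsilon$ and $\varepsilon'$ are two of them, then (4) with $i=1$ gives $\deg f=1$. Induction on $i$ then gives $\varepsilon=\varepsilon'$. So the corresponding $4^{g-1}$ flows are pairwise inequivalent, even after reversing time. ∎

## 5. Complement: faces of higher dimension

Leaving some tori unfilled gives faces of any dimension. This section uses one more classical result.

**(D)** (Gabai [G, Corollary 2.4].) Let $F$ be a norm-minimizing surface in a hyperbolic manifold, disjoint from a boundary torus $T$. Then $F$ remains norm-minimizing in all but at most one Dehn filling of $T$.

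**Proposition 5.** *For $1\le r\le 2g-3$ there is a hyperbolic manifold with $r$ cusps and $b_1=r+1$ in which a top-dimensional non-fibered face is dynamically represented by $2^{2g-r-2}$ pairwise inequivalent flows.*

*Proof.* Take $S$ closed, and let $z\in H_1(X)$ be the class of a vertical circle.

*The norm of $X$.* We claim that the Thurston norm $x$ of $X$ equals
$$\ell(u)=(2g-2)|u(z)|+\sum_i|u(c_i)| .$$
The complement of the chain is connected. So for each $i$ there is a simple closed curve $c_i^*$ that crosses $c_i$ once and misses the other $c_j$. Up to sign, the basis dual to $z,c_1,\dots,c_{2g}$ is represented by $S\times\{\frac14\}$ and the once-punctured tori $(c_i^*\times\mathbb R/\mathbb Z)\cap X$. Hence $x\le\ell$.

For a large integer $m$, the fiber of $m\,dt+\omega_\varepsilon$ is an $m$-fold cover of $S$ with $2g$ disks removed. Fibers are norm-minimizing [T1], so $x=\ell$ at this class. It is an interior point of the orthant
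$$O_\varepsilon=\{u: u(z)\ge0\text{ and }\varepsilon_iu(c_i)\ge0\text{ for all }i\}.$$
On $O_\varepsilon$ the function $x-\ell$ is convex and nonpositive. As it vanishes at an interior point, it vanishes identically. So $x=\ell$, and $\mathcal C(\varphi_\varepsilon)=O_\varepsilon$.

*The face.* Let $N_r$ be obtained by filling only $T_{r+1},\dots,T_{2g}$, with coefficients chosen successively large as in Section 4. Then $H^1(N_r;\mathbb R)$ is the subspace $V=\{u:u(c_j)=0\text{ for }j>r\}$. The induced flows satisfy $\mathcal C(\Psi_\varepsilon)=O_\varepsilon\cap V$.

Let $f_i:S\to\mathbb R/\mathbb Z$ vanish outside a thin annulus about $c_i^*$ and wind once monotonically across it. Consider the $2^r$ graphs
$$t=\tfrac14\pm f_1\pm\dots\pm f_r .$$
Each graph meets each of $L_1,\dots,L_r$ once, and lies at height $\frac14$ over $c_j$ for $j>r$. It therefore gives a surface $F\subset X$ with $-\chi(F)=2g-2+r=\ell([F])$, disjoint from the tori to be filled. By (D), applied one torus at a time, all these surfaces remain norm-minimizing in $N_r$ for successively large coefficients.

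The norm of $N_r$ is at most $\ell|_V$, since the basis surfaces spanning $V$ miss the filled tori. Equality holds at the classes $\pm[F]$, and there is one of these in the interior of each orthant of $V$. By convexity again, the norm is $\ell|_V$. So all the flows with $\varepsilon_1=\dots=\varepsilon_r=1$ represent the same top-dimensional face.

*It is non-fibered.* Otherwise the norm-minimizing surface $F$ in its open cone would be a fiber [T1], and $\pi_1F$ would be the kernel of $[F]:\pi_1N_r\to\mathbb Z$. This kernel contains every conjugate of $K_{2g}$. By (1), the curve $c_{2g}\times\{\frac14\}\subset F$ is freely homotopic to $K_{2g}^{\,p_{2g}}$, so it would be a proper power in $\pi_1F$. This is impossible for a nonseparating simple closed curve.

*Inequivalence.* Argue as in Section 4. An equivalence $h$ preserves $K_i$ for $i>r$ and permutes $T_1,\dots,T_r$. The image of $H_1(T_i)$ in $H_1(X)$ is $\mathbb Zc_i$, so $h_*$ permutes $\pm c_1,\dots,\pm c_r$. Hence $f_*$ is still an automorphism, and (4) holds for $r<i<2g$. So the $2^{2g-r-2}$ flows with $\varepsilon_1=\dots=\varepsilon_{r+2}=1$ are pairwise inequivalent. ∎
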